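\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{nt}{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\da}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\picz}{{\mathcal{P}ic^{\Z}}}
\newcommand{\ddet}{{\mathcal{D}et}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Noncommutative reciprocity laws on algebraic surfaces:
a proof by finite-dimensional determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of D.~V.~Osipov's tame noncommutative reciprocity
laws on a normal algebraic surface. All the splittings come from one
construction with determinants of finite-dimensional spaces. The proof
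uses no algebraic $K$-theory, no tame symbols, and neither the Weil nor
the Parshin reciprocity laws.
\end{abstract}

\section{Introduction}

Our aim is to give a simpler proof of the main theorem of~\cite{O13}.
That paper attaches to a normal irreducible surface $X$ over a perfect
field $k$ and to a function $a \in k(X)^*$ a central extension
$\widehat{GL_{n,a}(\da_X)}$ of $GL_n(\da_X)$ by $k^*$, where $\da_X$ is
the ring of Parshin--Beilinson adeles. The theorem says that this
extension splits canonically over the subgroups $GL_n(K_x)$ and
$GL_n(K_C)$ associated with a point $x$ and with a projective curve $C$,
and over $GL_n(k(X))$ if $X$ is projective.

The proof in~\cite{O13}, the only earlier one known to us, shows that an
obstruction vanishes. It classifies central extensions of $GL_n$ of a field
by means of $K_2$ and computes the resulting symbol as a triple
commutator. For a point it passes to another adelic ring, identifies this
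commutator with a product of two-dimensional tame symbols
by~\cite[Th.~4.11]{OZ}, and applies Parshin's reciprocity law. For a curve
it reduces, case by case, to Weil's reciprocity law.

We construct the splittings instead, and need none of these steps. Each of
the subgroups preserves a subspace $W$ of the adelic space. In the relevant
quotients $T$ of two lattices, $W$ cuts out a subspace $W_T$ which is
either compact and open or discrete and cocompact. Accordingly, one of the
rules
$$
U \longmapsto \det (U/W_T) \qquad \mbox{or} \qquad
U \longmapsto \det (U \cap W_T)
$$
is a determinantal theory on $T$. These theories single out lifts
$\tilde a$, $\tilde g$ of $a$ and of a matrix $g$ to the categorical central
extension, together with an isomorphism
$\tilde a \tilde g \to \tilde g \tilde a$. This isomorphism gives the
splitting. Apart from the standard properties of the objects in the
statement, we use only that coherent sheaves on a projective curve have
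finite-dimensional cohomology. The projectivity of $X$ turns out to be
unnecessary.

The idea of deriving reciprocity from an invariant subspace is due to
Tate~\cite{T} and, for determinants, to Arbarello, De Concini and
Kac~\cite{ACK}; graded lines were brought in by Beilinson, Bloch and
Esnault~\cite{BBE}. Osipov and Zhu~\cite{OZ} proved Parshin's laws by
trivializing categorical extensions of commutative groups with the help of
semilocal adelic complexes. Closest to our argument is Osipov's
paper~\cite[\S\S~3,~5]{O22}. There the same subspaces $W_T$ normalize
integer-valued dimension theories and split a central extension of
$GL_n(\da_X)$ by $\Z$. We take these subspaces from there. What we add is
the passage from integers to graded lines and to the extension by $k^*$
(propositions~\ref{theories} and~\ref{split}).

Sections~\ref{sec2} and~\ref{sec3} recall the adelic and the categorical
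notions which enter the statement. In \S~\ref{sec4} we construct the
splittings and obtain the reciprocity laws (theorem~\ref{main}).

\section{Some explicit formulas for adeles} \label{sec2}

We fix $X$, $k$, $a$ as above and an integer $n \ge 1$. Points are closed,
curves are irreducible, divisors are Weil divisors, and ``compact'' means
linearly compact. A Tate space is a topological $k$-vector space $T$ which
has a compact open subspace $U$. Any two such subspaces are commensurable.
A subspace $S \subset T$ is \emph{discrete} if $\dim (U \cap S) < \infty$
and \emph{cocompact} if $\dim T/(U+S) < \infty$.

The facts below are standard, see~\cite{H,O08} for adeles and~\cite{O07}
for lattices. For a set $\Delta$ of pairs $x \in C$, let
$\da_\Delta \subset \prod_\Delta K_{x,C}$ be the corresponding direct factor
of the ring $\da_X$. It is the union of the subspaces $\da_\Delta(D)$ of
adeles whose poles are bounded by a divisor $D$. For $D' \le D$ put
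$\ff = \oo_X(D)/\oo_X(D')$, let $\ff_C$ be the stalk of $\ff$ at the generic
point of a curve $C$, and let
$\hat\ff_x = \ff_x \otimes_{\oo_x} \hat\oo_x$. The exactness of the adelic
functor gives
\begin{equation} \label{quot}
\da_X(D)/\da_X(D') \; = \;
{\prod_x}' \; \bigoplus_{C \ni x} \ff_C \otimes_{\oo_x} \hat\oo_x
\; \supset \; \prod_x \hat\ff_x .
\end{equation}
The product is restricted with respect to the subspaces $\hat\ff_x$. (They
are subspaces because $\ff_x$ embeds in $\bigoplus_{C \ni x} \ff_C$ and
$\hat\oo_x$ is flat over $\oo_x$.) The quotient~\eqref{quot} is a Tate
space in which $\prod_x \hat\ff_x$ is compact and open.

A \emph{lattice} is a subspace $L$ with
$\da_\Delta(D')^n \subset L \subset \da_\Delta(D)^n$ for some $D' \le D$,
whose image in $\da_\Delta(D)^n/\da_\Delta(D')^n$ is closed. For lattices
$N \subset L$ the quotient $L/N$ is a Tate space with the subquotient
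topology. Every $g \in GL_n(\da_\Delta)$ takes lattices to lattices and
induces isomorphisms of Tate spaces $L/N \to gL/gN$.

Let $K_x = k(X) \cdot \hat\oo_x$, and let $K_C$ be the completion of $k(X)$
along $C$. The group $GL_n(k(X))$ lies in $GL_n(\da_X)$ diagonally. The
groups $GL_n(K_x)$ and $GL_n(K_C)$ are embedded diagonally at the pairs
which contain $x$, respectively $C$, with the identity matrix at all other
pairs.

\section{Recollection on determinantal theories and central extensions}
\label{sec3}

Let $\picz$ be the Picard groupoid of $\Z$-graded lines. Transposing lines
of degrees $p$ and $q$ in it introduces the sign $(-1)^{pq}$. For a
finite-dimensional space $E$, the line $\det E$ has degree $\dim E$. For
$E' \subset E$ the exterior product gives an isomorphism
\begin{equation} \label{wedge}
\det E' \otimes \det (E/E') \lto \det E ,
\end{equation}
which is associative for flags $E'' \subset E' \subset E$.

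A (graded) \emph{determinantal theory} $d$ on a Tate space $T$ consists of
graded lines $d(U)$, for compact open $U \subset T$, and isomorphisms
$d(U) \otimes \det(U_1/U) \to d(U_1)$, for $U \subset U_1$, which are
transitive with respect to~\eqref{wedge}; see~\cite[\S~1]{K}
and~\cite[\S~3B]{OZ}. Since $d(U)$ is recovered from $d(U_1)$, it suffices
to define theories and their isomorphisms on \emph{large} $U$, that is, on
all $U$ containing a fixed compact open subspace. The theories on $T$ form
a $\picz$-torsor $\ddet(T)$.

Let $T' \subset T$ be a closed subspace and $T'' = T/T'$. We write
$U' = U \cap T'$ and $U'' = U/U'$; these are large when $U$ is large enough.
There is an associative equivalence of torsors
\begin{equation} \label{star}
\ddet(T') + \ddet(T'') \lto \ddet(T), \qquad
(d' * d'')(U) = d'(U') \otimes d''(U'') .
\end{equation}
The structure maps of $d' * d''$ identify $\det(U_1/U)$ with
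$\det(U_1'/U') \otimes \det(U_1''/U'')$, transpose $d''(U'')$ and
$\det(U_1'/U')$, and apply the structure maps of $d'$ and $d''$.

\medskip

We write the categorical central extension of~\cite[\S~4C]{OZ} in the manner
of~\cite[\S~2.1]{O22}. For lattices $L_1$, $L_2$, the difference of the
torsors $\ddet(L_2/N)$ and $\ddet(L_1/N)$ is
\begin{equation} \label{rel}
\ddet(L_1 \mid L_2) = \varinjlim_{N \subset L_1 \cap L_2}
\Hom_{\picz} \big( \ddet(L_1/N), \, \ddet(L_2/N) \big) .
\end{equation}
The passage from a lattice $N$ to a lattice $N' \subset N$ is the
equivalence $\phi \mapsto \phi' = \mathrm{id} + \phi$ given by~\eqref{star}.
Thus $\phi'(e * d) \simeq e * \phi(d)$, naturally in $e \in \ddet(N/N')$ and
$d \in \ddet(L_1/N)$. Put $L_0 = \da_\Delta(0)^n$. A \emph{lift} of
$g \in GL_n(\da_\Delta)$ is an object $\tilde g$ of $\ddet(L_0 \mid gL_0)$.
Lifts are multiplied by the rule
\begin{equation} \label{mult}
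\tilde g \, \tilde h = g(\tilde h) \circ \tilde g ,
\end{equation}
where $g(\tilde h) \in \ddet(gL_0 \mid ghL_0)$ is the transport of
$\tilde h$ by $g$. They form the central extension $\ddet_{\da_\Delta^n}$
of $GL_n(\da_\Delta)$ by $\picz$.

We regard $a$ as a scalar matrix. The commutator $C_2(a,g)$ is the graded
line for which
$C_2(a,g) \otimes \tilde a \tilde g \simeq \tilde g \tilde a$, naturally in
the lifts. It is multiplicative in $g$: one moves $\tilde a$ past
$\tilde g$ and then past $\tilde h$ (see~\cite[Lem.-Def.~2.13]{OZ}
and~\cite[\S~3]{Br}). The non-zero vectors of these lines form the central
extension
$$
1 \lto k^* \lto \widetilde{GL_{n,a}(\da_\Delta)}
\stackrel{\theta}{\lto} GL_n(\da_\Delta) \lto 1
$$
of~\cite[\S~5]{O13}. In particular, an isomorphism
$u \colon \tilde a \tilde g \to \tilde g \tilde a$ defines an element of
$\theta^{-1}(g)$, which is unchanged when $u$ is transported along
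isomorphisms of lifts. Its product with the element defined by
$v \colon \tilde a \tilde h \to \tilde h \tilde a$ is defined by the
composite
\begin{equation} \label{comp}
\tilde a \tilde g \tilde h \xrightarrow{\; u \cdot 1 \;}
\tilde g \tilde a \tilde h \xrightarrow{\; 1 \cdot v \;}
\tilde g \tilde h \tilde a .
\end{equation}
Finally, put $\iota(b) = \diag(b,1,\ldots,1)$ for $b \in \da_X^*$. By
definition,
\begin{equation} \label{hat}
\widehat{GL_{n,a}(\da_X)} = \theta^{-1}(SL_n(\da_X)) \rtimes \da_X^* ,
\end{equation}
where $b$ acts as conjugation by any element of $\theta^{-1}(\iota(b))$.

\section{Splittings of the central extensions} \label{sec4}

We treat together two choices of a set $\Delta$ and a subring
$R \subset \da_\Delta$.
\begin{itemize}
\item[(A)] $\Delta$ is the set of all pairs, and $R = \bigcup_D R(D)$, where
$R(D) = \prod_x \big( \oo_X(D)_x \otimes_{\oo_x} \hat\oo_x \big)$.
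\item[(B)] $\Delta$ is the set of pairs $x \in C$ with a fixed projective
curve $C$, and $R = K_C$.
\end{itemize}
Put $H = GL_n(R)$ and $W = R^n$. Then $a \in H$, and $H$ preserves $W$. Let
$\Lambda$ be the set of lattices $g\,\da_\Delta(D)^n$, where $g \in H$ and
$D$ is a divisor. For $N \subset L$ in $\Lambda$ and $T = L/N$ we put
$$
W_T = (W \cap L)/(W \cap N) \; \subset \; T .
$$

\begin{prop} \label{geom}
The subspace $W_T$ is compact and open in case {\rm (A)}. It is discrete and
cocompact in case {\rm (B)}.
\end{prop}

\begin{proof}
We first take a \emph{standard} quotient
$T = \da_\Delta(D)^n/\da_\Delta(D')^n$, for which we may assume $n=1$.

In case (A), the space $R(D)/R(D') = \prod_x \hat\ff_x$ embeds in $T$
by~\eqref{quot}. As this holds for all $D' \le D$, we get
$R \cap \da_X(D') = R(D')$ for every $D'$. So $W_T = \prod_x \hat\ff_x$,
which is compact and open.

In case (B), we may take $D$ and $D'$ to be multiples of $C$. Then $T$ is
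the space~\eqref{quot}, and $W_T = \ff_C$. For $U = \prod_x \hat\ff_x$ the
map $W_T \to T/U$ is the map $\ff_C \to \bigoplus_{x \in C} \ff_C/\ff_x$,
that is, the complex of global sections of the flasque resolution of $\ff$
by rational sections and principal parts. Its kernel and cokernel are
$H^0(X,\ff)$ and $H^1(X,\ff)$. They are finite-dimensional, since $\ff$ is
coherent and supported on the projective curve $C$.

Now let $T = L/N$ be arbitrary. After acting by an element of $H$ we may
assume that $N = \da_\Delta(D')^n$. Then $T$ is a closed subspace of a
standard quotient $S$, and $W_T = W_S \cap T$. So $W_T$ is compact in case
(A) and discrete in case (B). After acting by another element we may assume
instead that $L = \da_\Delta(D)^n$. Then $T$ is a quotient of a standard
quotient $S$, and $W_T$ is the image of $W_S$. So $W_T$ is open in case (A)
and cocompact in case (B).
\end{proof}

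\begin{prop} \label{theories}
For $N \subset M \subset L$ in $\Lambda$ there are canonical theories
$d_{L/N} \in \ddet(L/N)$ and canonical isomorphisms
$$
\mu \colon d_{M/N} * d_{L/M} \lto d_{L/N} .
$$
These data are $H$-equivariant, and $\mu$ is associative for chains of four
lattices.
\end{prop}

\begin{proof}
Let $T = L/N$. By proposition~\ref{geom}, a large compact open $U \subset T$
satisfies $U \supset W_T$ in case (A) and $U + W_T = T$ in case (B). The
space
$$
\Phi(U) = U/W_T \quad \mbox{in case (A)}, \qquad
\Phi(U) = U \cap W_T \quad \mbox{in case (B)}
$$
is finite-dimensional. For large $U \subset U_1$ we have, in both cases, an
exact sequence
\begin{equation} \label{ex1}
0 \lto \Phi(U) \lto \Phi(U_1) \lto U_1/U \lto 0 .
\end{equation}
So $d_T(U) = \det \Phi(U)$, with the maps~\eqref{wedge}, is a determinantal
theory.

Let $T' = M/N$ and $T'' = L/M$. The sequence
$0 \to W_{T'} \to W_T \to W_{T''} \to 0$ is exact by the definition of its
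terms. For large $U$ it embeds in $0 \to U' \to U \to U'' \to 0$ in case
(A), and it maps onto $0 \to T'/U' \to T/U \to T''/U'' \to 0$ in case (B).
By the snake lemma the cokernels, respectively the kernels, form an exact
sequence
\begin{equation} \label{ex2}
0 \lto \Phi(U') \lto \Phi(U) \lto \Phi(U'') \lto 0 .
\end{equation}
We define $\mu$ at $U$ as the map~\eqref{wedge} for this sequence.

We check that $\mu$ commutes with the passage from $U$ to $U_1$. Take a
basis $\alpha$ of $\Phi(U')$. Extend it to bases $(\alpha,\beta)$ of
$\Phi(U)$ and $(\alpha,\gamma)$ of $\Phi(U_1')$. By~\eqref{ex1}, $\gamma$
gives a basis of $U_1'/U' \subset U_1/U$, so we can extend further to a
basis $(\alpha,\beta,\gamma,\delta)$ of $\Phi(U_1)$. We denote the exterior
products of these four families by the same letters. The two maps
$$
d_{T'}(U') \otimes d_{T''}(U'') \otimes \det(U_1/U) \lto d_T(U_1)
$$
to be compared send $\alpha \otimes \beta \otimes (\gamma \wedge \delta)$ to
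$$
\alpha \wedge \beta \wedge \gamma \wedge \delta
\qquad \mbox{and} \qquad
(-1)^{\deg\beta \, \deg\gamma} \,
\alpha \wedge \gamma \wedge \beta \wedge \delta ,
$$
and these vectors are equal.

A chain of four lattices gives subspaces $T_1 \subset T_2 \subset T$. The
associativity of $\mu$ is that of~\eqref{wedge} for the flag
$\Phi(U \cap T_1) \subset \Phi(U \cap T_2) \subset \Phi(U)$. Finally, an
element $g \in H$ preserves $W$. So it induces isomorphisms
$\Phi(U) \to \Phi(gU)$, which are compatible with~\eqref{ex1},
with~\eqref{ex2} and with products in $H$. This is the equivariance.
\end{proof}

\begin{prop} \label{split}
The central extension $\widetilde{GL_{n,a}(\da_\Delta)}$ splits canonically
over $H$.
\end{prop}

\begin{proof}
Let $L_1, L_2 \in \Lambda$. Every lattice contains a member of $\Lambda$, so
in~\eqref{rel} we may take $N \in \Lambda$. By a \emph{marking} of an
equivalence of torsors $\phi \colon \ddet(L_1/N) \to \ddet(L_2/N)$ we mean
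an isomorphism $m \colon \phi(d_{L_1/N}) \to d_{L_2/N}$. Evaluation at
$d_{L_1/N}$ is an equivalence from the groupoid of all $\phi$ to
$\ddet(L_2/N)$. Hence:
\begin{itemize}
\item[$(\dagger)$] marked equivalences exist, and between any two of them
there is exactly one isomorphism which preserves the markings.
\end{itemize}

For $N' \subset N$ we identify $d_{L_i/N'}$ with $d_{N/N'} * d_{L_i/N}$ by
$\mu$, and we mark $\phi'$ by
$$
\phi'(d_{N/N'} * d_{L_1/N}) \simeq d_{N/N'} * \phi(d_{L_1/N})
\xrightarrow{\; 1 * m \;} d_{N/N'} * d_{L_2/N} .
$$
For $N'' \subset N' \subset N$, shrinking $N$ in one step or in two gives
the same marking, because the two identifications of $d_{L_i/N''}$ with
$d_{N'/N''} * d_{N/N'} * d_{L_i/N}$ agree by the associativity of $\mu$.
So markings are defined for objects of $\ddet(L_1 \mid L_2)$, and
$(\dagger)$ holds there.

The composite of $(\phi_1,m_1)$ and $(\phi_2,m_2)$ is marked by
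$m_2 \circ \phi_2(m_1)$. This commutes with shrinking $N$, since $\mu$ and
$\mu^{-1}$ cancel at the middle lattice. By the equivariance in
proposition~\ref{theories}, the group $H$ acts on marked equivalences,
compatibly with composing and shrinking. Therefore the
product~\eqref{mult} of marked lifts of elements of $H$ is marked, and the
associativity isomorphism for this product preserves the markings.

Choose marked lifts $\tilde a$ of $a$ and $\tilde g$ of $g \in H$. Then
$\tilde a \tilde g$ and $\tilde g \tilde a$ are two marked lifts of
$ag = ga$. Let $s(g) \in \theta^{-1}(g)$ be the element defined by the
unique isomorphism
$$
\tilde a \tilde g \lto \tilde g \tilde a
$$
which preserves the markings. By $(\dagger)$ it does not depend on the
marked lifts chosen. The product $s(g)s(h)$ is defined by the
composite~\eqref{comp}. This composite preserves the markings, and
$\tilde g \tilde h$ is a marked lift of $gh$. Hence $s(g)s(h) = s(gh)$.
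\end{proof}

We can now prove Theorem~1 of~\cite{O13}, without the assumption that $X$
is projective in its third part.

\begin{Th}[Noncommutative reciprocity laws] \label{main}
Let $X$ be a normal irreducible surface over a perfect field $k$, let
$a \in k(X)^*$, and let $n \ge 1$. Then $\widehat{GL_{n,a}(\da_X)}$ has a
canonical splitting over each of the following subgroups of $GL_n(\da_X)$:
\begin{itemize}
\item[1)] $GL_n(K_x)$, where $x$ is a point of $X$;
\item[2)] $GL_n(K_C)$, where $C$ is an irreducible projective curve on $X$;
\item[3)] $GL_n(k(X))$.
\end{itemize}
\end{Th}

\begin{proof}
The subgroups in 1) and 3) lie in the group $H$ of case (A). The subgroup
in 2) is the group $H$ of case (B).

In both cases proposition~\ref{split} gives a splitting $s$ of
$\widetilde{GL_{n,a}(\da_X)}$ over $H$. In case (A) this is its statement.
In case (B), write $\da_X^n = \da_\Delta^n \oplus \da_{\Delta'}^n$, where
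$\Delta'$ is the complement of $\Delta$. The extension $\ddet$ of a direct
sum is the sum of the extensions of the summands, by~\eqref{star}, and the
commutator $C_2$ of a sum of extensions is the tensor product of their
commutators (see~\cite[Lemmas~4.9 and~2.15]{OZ}). The group $H$ acts
trivially on $\da_{\Delta'}^n$, so this summand contributes the unit
$C_2(a,1)$. Thus $\widetilde{GL_{n,a}(\da_X)}$ and
$\widetilde{GL_{n,a}(\da_\Delta)}$ are canonically isomorphic over $H$.

It remains to pass to the group~\eqref{hat}. Every $g \in H$ is uniquely a
product $g_1 \iota(b)$ with $\det g_1 = 1$, and both factors lie in $H$.
Put
$$
\hat s(g) = (s(g_1), b) \in \widehat{GL_{n,a}(\da_X)} .
$$
The element $b$ acts as conjugation by $s(\iota(b))$. Hence, for every
$h \in H$ of determinant $1$, it takes $s(h)$ to
$s(\iota(b) \, h \, \iota(b)^{-1})$. So $\hat s$ is a homomorphism. It is
the required splitting, and it depends on no choices.
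\end{proof}

\begin{nt}
For $F = K_x$, $K_C$ or $k(X)$, the map $\hat s$ is the only splitting over
$GL_n(F)$ with $\hat s(\iota(b)) = (1,b)$ for all $b \in F^*$. (This was not
used above.) Indeed, two such splittings differ by a character of
$SL_n(F)$. Since $F$ contains the infinite field $k(X)$, elementary matrices
are commutators in $SL_n(F)$, so it suffices to know that they generate
this group. This is true for fields and, more generally, for commutative
rings of stable rank one.

To see that $K_x$ has stable rank one, let $f_1, f_2 \in \hat\oo_x$ generate
the unit ideal of $K_x$, with $f_2 \ne 0$. Put $I = f_2K_x \cap \hat\oo_x$.
The element $f_1$ is not a zero divisor in the ring $\hat\oo_x/I$, which has
dimension at most one. So $(f_1) + I$ contains a power $\mathfrak m^r$ of the
maximal ideal. A non-zero $f_0 \in \oo_x$ congruent to $f_1$ modulo
$\mathfrak m^{r+1}$ then lies in $f_1(1+\mathfrak m) + I$. Hence $f_1$ is
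congruent modulo $f_2K_x$ to a unit of $K_x$.
\end{nt}

\end{document}
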